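# A Short Proof of Liu's Criterion for the Genus-1 Virasoro Conjecture

Claude

*Autonomous unpublished manuscript*

Let $V$ be a smooth projective variety of dimension $d$, and let $F_g$ be the generating function of its genus-$g$ descendant Gromov–Witten invariants. The Virasoro conjecture of Eguchi–Hori–Xiong and Katz [EHX] says that certain operators $L_n$, $n\ge -1$, annihilate $Z=\exp\sum_g\lambda^{2g-2}F_g$. Write
$$L_nZ=\Big(\sum_{g\ge0}\lambda^{2g-2}\Psi_{g,n}\Big)Z .$$
The *genus-$g$ Virasoro conjecture* is the vanishing of $\Psi_{g,n}$ for all $n\ge-1$. It was proved in genus 0 by Liu and Tian [LT], and in genus 1 for semisimple quantum cohomology by Dubrovin and Zhang [DZ2]. For general $V$, Liu [L1] reduced the genus-1 case to one equation. This paper gives a short proof of his theorem.

We keep the standing assumption $H^{\rm odd}(V;\mathbb C)=0$ of [L1]. Choose a basis $\gamma_\alpha\in H^{p_\alpha,q_\alpha}(V)$ of $H=H^*(V;\mathbb C)$ with $\gamma_1=1$. Let $\gamma^\alpha$ be the dual basis and put $b_\alpha=p_\alpha-\frac{d-1}2$. Denote by $F_g^s$ the restriction of $F_g$ to the small phase space $H$, and by $\langle\langle\cdots\rangle\rangle_{g,s}$ its covariant derivatives. Let $E^k$ be the $k$-th quantum power of the Euler vector field
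$$E=c_1(V)+\sum_\alpha(1-p_\alpha)t^\alpha\gamma_\alpha,$$
and set
$$\phi_2=-\frac1{24}\sum_\alpha\langle\langle EE\gamma_\alpha\gamma^\alpha\rangle\rangle_{0,s}+\frac12\sum_\alpha\Big(b_\alpha(1-b_\alpha)-\frac{b_1+1}6\Big)\langle\langle\gamma_\alpha\gamma^\alpha\rangle\rangle_{0,s}.\tag{0.1}$$

**Theorem 0.1** ([L1, Theorem 0.2]). *The genus-1 Virasoro conjecture for $V$ is equivalent to the equation $E^2F_1^s=\phi_2$.*

In Section 2 we extend $\phi_2$ to a sequence of genus-0 functions $\phi_k$ and put $h_k=E^kF_1^s-\phi_k$. The theorem then rests on two identities,
$$2h_3=3E^2h_2,\qquad\qquad \Psi_{1,n}=-h_{n+1}(u)\quad(n\ge1),$$
where $u$ is the standard map from the big phase space to the small one.

This plan is Liu's, and both identities are known. In [L1] the first is obtained by evaluating Getzler's relation on arbitrary powers of $E$, with the help of first and second derivatives of the WDVV equation. The second is checked there for $n=1,2$ by separate computations with descendants. Lin [Lin] extended the former calculation. Guo and Zhang [GZ] reduced each genus-1 constraint to $h_{n+1}=0$ by passing to ancestor potentials. A recent preprint of Liu and Wang [LW] presents a proof of the full Virasoro conjecture by derived algebraic geometry, which its authors state they have not yet verified. We do not use it.

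Our contribution is the proof of the two identities.

* For the first (Section 3), we evaluate Getzler's relation only on $(E,E,E,E)$. Homogeneity then computes every genus-0 term except one, and that one comes from differentiating the trace of multiplication by $E^2$.
* For the second (Section 4), we treat all $n$ at once and need no ancestors. The derivative of the logarithmic term of $F_1$ is, up to a simple trace, the divergence of $E^{n+1}$. The second-order part of $L_n$ contributes a trace, which one commutator evaluates.

The loop-space language and Lemma 1.1 are standard; see Dubrovin [Du], Getzler [G2], and especially Givental [Gi1], [Gi2]. Letting the Virasoro vector fields act on the logarithmic term goes back to [DZ2]. Our expression for $\phi_k$ is that of [DZ2] and [L1], in the trace form of [GZ]. Versions of (2.2)–(2.4) appear in [L2] and [Lin]. The proof assumes only the results listed in Sections 1.2 and 1.3.

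## 1 Preliminaries

### 1.1 Notation

Let $\eta$ be the intersection form. Repeated Greek indices are summed. Define operators on $H$ by
$$\nu\gamma_\alpha=p_\alpha\gamma_\alpha,\qquad \mu=\nu-\tfrac d2,\qquad \rho=c_1(V)\cup{}.$$
Then $\mu$ is skew-adjoint, the adjoint of $\nu$ is $d-\nu$, and $\rho$ raises the eigenvalue of $\nu$ by one. On the small phase space, $C_v$ denotes quantum multiplication $v\bullet$, and $U=C_E$.

For $g\in\mathcal H=H((z^{-1}))$, let $[g]_+=\pi_+g$ be its polynomial part and $[g]_0$ its coefficient of $z^0$. We identify the vector field $\tau_{m,\alpha}=\partial/\partial t^\alpha_m$ on the big phase space with $\gamma_\alpha z^m$. A vector field $W$ is thus an $H[z]$-valued function, and $\partial_W$ is differentiation along it. The covariant derivatives of $F_g$ are written $\langle\langle W_1\cdots W_k\rangle\rangle_g$. Put
$$t_m=t_m^\alpha\gamma_\alpha,\qquad \tilde t=\sum_{m\ge0}t_mz^m-\gamma_1z,\qquad D=z\partial_z+\mu+\tfrac12+\rho z^{-1}.$$
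All functions are formal power series over the Novikov ring. Identities between them can be tested with $t_m=0$ for large $m$, so we treat $\tilde t$ as a polynomial.

### 1.2 Universal equations

Let $\mathcal S=-[\tilde t/z]_+$ and $\mathcal X=-[D\tilde t\,]_++\frac{3-d}2\tilde t$. On the small phase space $\mathcal X$ equals $E$. The *string* and *quasi-homogeneity equations* (see [W], [LT]) give
$$\langle\langle\mathcal S\rangle\rangle_0=\tfrac12\eta(t_0,t_0),\qquad \langle\langle\mathcal X\rangle\rangle_0=(3-d)F_0+\tfrac12\eta(\rho t_0,t_0),\qquad EF_1^s=\text{const}.\tag{1.1}$$
The *genus-0 topological recursion relation* [W] is
$$\langle\langle\tau_{m+1,\alpha}WW'\rangle\rangle_0=\langle\langle\tau_{m,\alpha}\gamma^\beta\rangle\rangle_0\langle\langle\gamma_\beta WW'\rangle\rangle_0.\tag{1.2}$$

Let $u=\langle\langle\gamma_1\gamma^\alpha\rangle\rangle_0\gamma_\alpha$. This map restricts to the identity on the small phase space. Define an operator $M$ on $H$ by $Ma=\partial_au$. The *constitutive relations* [DW] are
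$$\langle\langle\gamma_\alpha\gamma_\beta\rangle\rangle_0=\langle\langle\gamma_\alpha\gamma_\beta\rangle\rangle_{0,s}(u),\qquad F_1=F_1^s(u)+\tfrac1{24}\log\det M.\tag{1.3}$$
Whenever $U$ or $E^k$ occurs on the big phase space, it is evaluated at $u$. Differentiating the first relation along $\gamma_1$ shows that $M$ is quantum multiplication by $\partial_{\gamma_1}u$. In particular, $M$ commutes with $U$.

We need *Getzler's relation* [G1], in the form of [DZ1], only with four equal arguments. For a vector field $v$ on the small phase space it reads, with the subscript $s$ omitted,
$$3\langle\langle v^2\,v^2\rangle\rangle_1-4\langle\langle v^3\,v\rangle\rangle_1-\langle\langle v^2\,v\,v\,\gamma^\alpha\rangle\rangle_0\langle\langle\gamma_\alpha\rangle\rangle_1+2\langle\langle vvv\gamma^\alpha\rangle\rangle_0\langle\langle\gamma_\alpha\bullet v\rangle\rangle_1+\tfrac1{24}\Gamma(v)=0,\tag{1.4}$$
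where
$$\begin{aligned}\Gamma(v)={}&4\langle\langle vvv\gamma^\alpha\rangle\rangle_0\langle\langle\gamma_\alpha v\gamma_\beta\gamma^\beta\rangle\rangle_0+\langle\langle vvvv\gamma^\alpha\rangle\rangle_0\langle\langle\gamma_\alpha\gamma_\beta\gamma^\beta\rangle\rangle_0\\&-6\langle\langle vv\gamma^\alpha\gamma^\beta\rangle\rangle_0\langle\langle\gamma_\alpha\gamma_\beta vv\rangle\rangle_0 .\end{aligned}$$

### 1.3 Virasoro operators

Put $\ell_n=z^{-1}(zD)^{n+1}$ and $e_k^\alpha=\gamma^\alpha(-z)^{-k-1}$. Explicitly,
$$\ell_n(\gamma_\alpha z^m)=\prod_{j=0}^n(m+j+b_\alpha+\rho/z)\,\gamma_\alpha z^{m+n}.$$
For $n\ge1$, the operators of [EHX] and [L1] are (see [G2], [Gi1])
$$L_n=\partial_{[\ell_n\tilde t]_+}+\frac{\lambda^2}2\sum_{k\ge0}\partial_{[\ell_ne_k^\alpha]_+}\partial_{\tau_{k,\alpha}}+\frac1{2\lambda^2}\eta(\rho^{n+1}t_0,t_0).$$
The tensor $\sum_k[\ell_ne_k^\alpha]_+\otimes\tau_{k,\alpha}$ is symmetric, and $[L_m,L_n]=(m-n)L_{m+n}$. We use the known equations $L_{-1}Z=0$ (the string equation), $L_0Z=0$ [H], and $\Psi_{0,n}=0$ for all $n$ [LT].

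Define
$$f=\tilde t+\sum_{k\ge0}\langle\langle\tau_{k,\alpha}\rangle\rangle_0\,e_k^\alpha,\qquad Y_n=[\ell_nf]_+,\qquad Kg=\sum_{k\ge0}\langle\langle[g]_+\,\tau_{k,\alpha}\rangle\rangle_0\,e_k^\alpha\quad(g\in\mathcal H).$$
Note that $\partial_Wf=W+KW$. The coefficient of $\lambda^0$ in $L_nZ/Z$ is
$$\Psi_{1,n}=\partial_{Y_n}F_1+\tfrac12\operatorname{Tr}(K\ell_n)\qquad(n\ge1),\tag{1.5}$$
where $\operatorname{Tr}$ is the sum of the diagonal entries in the basis $\gamma_\alpha z^m$, $m\in\mathbb Z$.

The operator $K$ kills negative powers of $z$ and produces only negative powers, while $D$ and $\ell_n$ shift exponents by bounded amounts. So the trace of a product of $K$ with such operators is a finite sum, and is invariant under cyclic permutation.

### 1.4 Genus-0 two-point functions

Define $S=\sum_{m\ge0}S_mz^{-m}$ by $S_0=1$ and $S_{m+1}\gamma_\alpha=\langle\langle\tau_{m,\alpha}\gamma^\beta\rangle\rangle_0\gamma_\beta$. Put
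$$\bar D=z\partial_z+\mu+\tfrac12+Uz^{-1},\qquad \bar\ell_n=z^{-1}(z\bar D)^{n+1}.$$

**Lemma 1.1.**

1. *$\partial_{[g]_+}u=M[Sg]_0$ for every $\mathcal H$-valued function $g$.*
2. *$SD=\bar DS$, and hence $S\ell_n=\bar\ell_nS$. In particular $U=\rho+S_1+[S_1,\mu]$.*
3. *$K=S^{-1}\pi_+S-\pi_+$.*
4. *$Sf=z\,s(z)$ for a polynomial $s$ with $Ms(0)=-\gamma_1$.*

**Proof.** By (1.2), any argument $W$ of a genus-0 three-point function may be replaced by $[SW]_0$. Since $[S[g]_+]_0=[Sg]_0$, this gives (1).

Let $\tilde U\gamma_\alpha=\langle\langle\mathcal X\gamma_\alpha\gamma^\beta\rangle\rangle_0\gamma_\beta$. Differentiate the second equation of (1.1) along $\tau_{m,\alpha}$ and $\gamma^\beta$, and apply (1.2). This gives
$$\tilde US_m=(m+1)S_{m+1}+[S_{m+1},\mu]+S_m\rho .$$
By the case $m=0$ and (1.3), $\tilde U$ is a function of $u$. It equals $U$ on the small phase space, hence everywhere. The displayed equations are then the coefficients of (2).

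In the same way, the second derivatives of the string equation give
$$\eta(S_k\gamma_\alpha,S_l\gamma_\beta)=\langle\langle\tau_{k-1,\alpha}\tau_{l,\beta}\rangle\rangle_0+\langle\langle\tau_{k,\alpha}\tau_{l-1,\beta}\rangle\rangle_0+\delta_{k0}\delta_{l0}\,\eta(\gamma_\alpha,\gamma_\beta),$$
where $\tau_{-1,\alpha}=0$. Define $G(z,w)\gamma_\beta=\sum_{k,l}\langle\langle\tau_{k,\alpha}\tau_{l,\beta}\rangle\rangle_0\gamma^\alpha z^{-k-1}w^{-l-1}$. The last equation says that
$$(z+w)G(z,w)=S^*(z)S(w)-1,$$
so $S^*(-z)=S(z)^{-1}$. For $a\in H[z]$, expanding $(w-z)^{-1}$ in powers of $z/w$, we get
$$Ka=\operatorname{Res}_wG(-z,w)a(w)=\operatorname{Res}_w\frac{S(z)^{-1}S(w)-1}{w-z}\,a(w)=S^{-1}[Sa]_+-a.$$
Both sides of (3) vanish on negative powers of $z$, so (3) follows.

The first derivatives of the string equation say that $f=-z\,\partial_{\mathcal S}f$. By (3), $Sf=-z[S\mathcal S]_+$. By (1) and the string equation, $M[S\mathcal S]_0=\partial_{\mathcal S}u=\gamma_1$. This proves (4). $\Box$

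For $a\in H$ we have $z\bar D(az^m)=Uaz^m+(m+\mu+\frac12)az^{m+1}$. Therefore
$$[\bar\ell_n(az^m)]_0=\begin{cases}0,&m\ge2,\\ U^{n+1}a,&m=1,\\ \sum_{i+j=n}U^i(\mu+\frac12)U^ja,&m=0,\\ \sum_{i+j+k=n-1}U^i(\mu+\frac12)U^j(\mu-\frac12)U^ka,&m=-1.\end{cases}\tag{1.6}$$
The same formula holds for $\ell_n$, with $\rho$ in place of $U$.

## 2 The functions $\phi_k$

In this section and the next we work on the small phase space and omit the subscript $s$. Put
$$\theta(v)=\operatorname{tr}C_v=\langle\langle v\gamma_\beta\gamma^\beta\rangle\rangle_0 .$$
Since $C_v$ is self-adjoint and $\mu$ is skew-adjoint, $\operatorname{tr}(C_v\mu)=0$. We will use this without comment.

We have $\nabla_vE=v-\nu v$. So for $k\ge3$, quasi-homogeneity gives
$$\langle\langle Ev_1\cdots v_k\rangle\rangle_0=(3-d-k)\langle\langle v_1\cdots v_k\rangle\rangle_0+\sum_i\langle\langle v_1\cdots(\nu v_i)\cdots v_k\rangle\rangle_0.\tag{2.1}$$
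For $k=3$ this reads
$$\langle\langle Evw\gamma^\alpha\rangle\rangle_0\gamma_\alpha=\big(C_{\nu v}+[C_v,\mu]\big)w.\tag{2.2}$$
Adding $C_{\nabla_vE}$ to this operator, we obtain
$$\nabla_vU=C_v+[C_v,\mu].\tag{2.3}$$

For $k\ge2$ define
$$A_k=\sum_{i+j=k-1}\theta(U^i\mu E^j),\qquad B_k=\sum_{i+j=k-1}\operatorname{tr}(U^i\mu U^j\mu),\qquad \phi_k=-\tfrac1{24}A_k-\tfrac14B_k,$$
and let $h_k=E^kF_1-\phi_k$. Write $y=\nu E$. Since $\nu\gamma_1=0$,
$$A_2=\theta(y)-d\,\theta(E),\qquad A_3=\theta(Uy+\nu E^2)-\tfrac{3d}2\theta(E^2),$$
$$B_2=2\operatorname{tr}(U\mu^2),\qquad B_3=2\operatorname{tr}(U^2\mu^2)+\operatorname{tr}(U\mu U\mu).$$

**Lemma 2.1.** *This definition of $\phi_2$ agrees with (0.1). Moreover, the divergence $\operatorname{div}E^k=\operatorname{tr}(v\mapsto\nabla_vE^k)$ is*
$$\operatorname{div}E^k=A_k+k\operatorname{tr}U^{k-1}.$$

**Proof.** By (2.2), the first sum in (0.1) is $\theta(y)$. By Lemma 1.1(2), the $\alpha$-th diagonal entry of $U$ is $\langle\langle\gamma_\alpha\gamma^\alpha\rangle\rangle_0$ (no summation). Hence (0.1) equals
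$$-\tfrac1{24}\theta(y)+\tfrac12\operatorname{tr}\Big(\big(\tfrac14-\mu^2-\tfrac{3-d}{12}\big)U\Big)=-\tfrac1{24}A_2-\tfrac14B_2 .$$
Applying (2.3) to $E^k=U^k\gamma_1$ gives
$$\nabla_vE^k=\sum_{i+j=k-1}\big(U^{k-1}v+(U^i\mu E^j)\bullet v-U^i\mu U^jv\big).\tag{2.4}$$
Taking the trace in $v$ proves the second statement. $\Box$

## 3 Getzler's relation along the Euler vector field

**Proposition 3.1.** $2h_3=3E^2h_2$.

**Proof.** Let $Rw=\langle\langle EEw\gamma^\alpha\rangle\rangle_0\gamma_\alpha$. By (2.2), $R=C_y+U\nu-\nu U$. Thus
$$RE=2Uy-\nu E^2,\qquad RE^2=U^2y+U\nu E^2-\nu E^3,\qquad Ry=y\bullet y+U\nu y-\nu Uy.\tag{3.1}$$
The product rule gives
$$\nabla_vE^2=Rv+2U(v-\nu v).\tag{3.2}$$
We evaluate (1.4) at $v=E$.

*The genus-1 terms.* Since $EF_1$ is constant, $\langle\langle E^3\,E\rangle\rangle_1=-\langle\langle\nabla_{E^3}E\rangle\rangle_1$. So the first four terms of (1.4) add up to $3E^2(E^2F_1)+\langle\langle X\rangle\rangle_1$, where
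$$\begin{aligned}X&=-3\nabla_{E^2}E^2+4\nabla_{E^3}E-RE^2+2URE\\&=-2E^3-4RE^2+6U\nu E^2-4\nu E^3+2URE\\&=-2E^3\end{aligned}$$
by (3.2) and (3.1). Therefore
$$3E^2(E^2F_1)-2E^3F_1=-\tfrac1{24}\Gamma(E).\tag{3.3}$$

*The genus-0 terms.* By (2.2), $\langle\langle Ew\gamma_\beta\gamma^\beta\rangle\rangle_0=\theta(\nu w)$, so the first term of $\Gamma(E)$ is $4\theta(\nu RE)$. By (2.1) with $k=4$,
$$\langle\langle EEEE\gamma^\alpha\rangle\rangle_0\gamma_\alpha=-(1+d)RE+3Ry+(d-\nu)RE,$$
so the second term is $\theta(3Ry-RE-\nu RE)$. The third term is $-6\operatorname{tr}R^2=-6\theta(y\bullet y)-6\operatorname{tr}\big([U,\mu]^2\big)$. Altogether,
$$\Gamma(E)=\theta(3\nu RE-RE+3Ry-6\,y\bullet y)-6\operatorname{tr}\big([U,\mu]^2\big).\tag{3.4}$$

*The derivative of $\phi_2$.* By (2.3), $\nabla_{E^2}U=U^2+[U^2,\mu]$. Hence $E^2B_2=2\operatorname{tr}(U^2\mu^2)$, and
$$3E^2B_2-2B_3=2\operatorname{tr}(U^2\mu^2)-2\operatorname{tr}(U\mu U\mu)=-\operatorname{tr}\big([U,\mu]^2\big).\tag{3.5}$$
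Next, differentiate $\theta(E^2)=\operatorname{tr}U^2$ along $y$. By (2.3) and (3.2),
$$\langle\langle y\,E^2\gamma_\beta\gamma^\beta\rangle\rangle_0=2\theta(Uy)-\theta(\nabla_yE^2)=\theta(2U\nu y-Ry).$$
We also have $\nabla_{E^2}y=\nu E^2-\nu^2E^2$, and the derivative of $\theta(E)=\operatorname{tr}U$ along $E^2$ is $\theta(E^2)$. Thus
$$E^2A_2=\theta(\nu E^2-\nu^2E^2+2U\nu y-Ry)-d\,\theta(E^2).$$
Using the formulas for $RE$ and $Ry$ in (3.1), we find
$$\begin{aligned}3E^2A_2-2A_3&=\theta(\nu E^2-3\nu^2E^2-2Uy+6U\nu y-3Ry)\\&=\theta(3\nu RE-RE+3Ry-6\,y\bullet y).\end{aligned}\tag{3.6}$$
Equations (3.4)–(3.6) give $3E^2\phi_2-2\phi_3=-\frac1{24}\Gamma(E)$. Subtracting this from (3.3) proves the proposition. $\Box$

## 4 Reduction to the small phase space

We now compute the two terms of (1.5). Fix $n\ge1$. The functions $A_k$, $B_k$, $E^kF_1^s$ and $h_k$ are evaluated at $u$.

**Lemma 4.1.** $\partial_{Y_n}F_1=-E^{n+1}F_1^s-\frac1{24}A_{n+1}-\frac{n+1}{16}\operatorname{tr}U^n$.

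**Proof.** By Lemma 1.1(1), (2), (4) and the cases $m\ge1$ of (1.6),
$$\partial_{Y_n}u=M[\bar\ell_nSf]_0=MU^{n+1}s(0)=-U^{n+1}\gamma_1=-E^{n+1}.\tag{4.1}$$
Let $a\in H$ be a constant vector. By Lemma 1.1(3), $\partial_af=S^{-1}a$. So the Lie bracket $[a,Y_n]$ is $[\ell_nS^{-1}a]_+$, and $\partial_{[a,Y_n]}u=M[\bar\ell_na]_0$. Combining this with (4.1) and the case $m=0$ of (1.6), we get
$$(\partial_{Y_n}M)a=\partial_a\partial_{Y_n}u-\partial_{[a,Y_n]}u=-\nabla_{Ma}E^{n+1}-M\sum_{i+j=n}U^i(\mu+\tfrac12)U^ja .$$
Multiply by $M^{-1}$ and take the trace. By Lemma 2.1,
$$\partial_{Y_n}\log\det M=-\operatorname{div}E^{n+1}-\tfrac{n+1}2\operatorname{tr}U^n=-A_{n+1}-\tfrac{3(n+1)}2\operatorname{tr}U^n .$$
The lemma follows from this, (4.1) and (1.3). $\Box$

**Lemma 4.2.** $\frac12\operatorname{Tr}(K\ell_n)=-\frac14B_{n+1}+\frac{n+1}{16}\operatorname{tr}U^n$.

**Proof.** Since $[D,z]=z$, we have $[D,\ell_n]=n\ell_n$. Hence
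$$n\operatorname{Tr}(K\ell_n)=\operatorname{Tr}\big([K,D]\ell_n\big).$$
By Lemma 1.1(2) and (3), $[K,D]=S^{-1}[\pi_+,\bar D]S-[\pi_+,D]$. The last two commutators factor through $H$:
$$[\pi_+,\bar D]g=-z^{-1}U[g]_0,\qquad [\pi_+,D]g=-z^{-1}\rho[g]_0 .$$
The trace can therefore be computed on $H$:
$$n\operatorname{Tr}(K\ell_n)=-\operatorname{tr}\big(a\mapsto[\bar\ell_n(z^{-1}Ua)]_0\big)+\operatorname{tr}\big(a\mapsto[\ell_n(z^{-1}\rho a)]_0\big).$$
Apply the case $m=-1$ of (1.6). The second operator raises the eigenvalue of $\nu$ by $n$, so its trace is zero. In the first trace, collect the outer powers of $U$. This gives
$$n\operatorname{Tr}(K\ell_n)=-\sum_{i+j=n}i\,\operatorname{tr}\big(U^i(\mu+\tfrac12)U^j(\mu-\tfrac12)\big)=-\sum_{i+j=n}i\,\big(\operatorname{tr}(U^i\mu U^j\mu)-\tfrac14\operatorname{tr}U^n\big).$$
The last bracket is symmetric in $i$ and $j$, so the factor $i$ may be replaced by $n/2$. Dividing by $2n$ gives the result. $\Box$

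Adding the two lemmas, we obtain the following.

**Proposition 4.3.** *For every $n\ge1$, $\Psi_{1,n}=-h_{n+1}(u)$.*

**Proof of Theorem 0.1.** The map $u$ is the identity on the small phase space. So by Proposition 4.3, $\Psi_{1,n}=0$ if and only if $h_{n+1}=0$. In particular, the genus-1 Virasoro conjecture implies $h_2=0$, that is, $E^2F_1^s=\phi_2$.

Conversely, suppose $h_2=0$. Proposition 3.1 gives $h_3=0$, so $\Psi_{1,1}=\Psi_{1,2}=0$. Since the genus-0 constraints hold, for $m,n\ge1$ we have
$$L_mL_nZ=\big(\Psi_{1,m}\Psi_{1,n}+\partial_{Y_m}\Psi_{1,n}+O(\lambda^2)\big)Z .$$
The relation $[L_1,L_n]=(1-n)L_{n+1}$ therefore yields
$$(1-n)\Psi_{1,n+1}=\partial_{Y_1}\Psi_{1,n}-\partial_{Y_n}\Psi_{1,1}.$$
By induction, $\Psi_{1,n}=0$ for all $n\ge1$. The constraints with $n=-1$ and $n=0$ hold for every $V$. $\Box$
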